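\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\aim}{aim}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\set}{set}
\def\K{\mathbb K}
\def\D{\mathcal D}
\def\M{\mathcal M}
\def\Z{\mathcal Z}
\def\sm{\setminus}

\begin{document}

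\title{Admissible sets and the depth of square-free powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I(G)^{[k]}\subseteq R$ be the $k$-th square-free power of the edge ideal of a graph $G$ without isolated vertices. Erey, Herzog, Hibi and Saeedi Madani conjectured that the normalized depth $g_G(k)=\depth(R/I(G)^{[k]})-(2k-1)$ is non-increasing. Using ear decompositions, we define $k$-admissible sets of vertices and an associated invariant $\delta(G,k)$. For every graph we prove that $\depth(R/I(G)^{[k]})\ge\delta(G,k)+k-1$, that equality holds whenever $\delta(G,k)<\delta(G,k-1)$, and that $g_G(2)\le g_G(1)$. Our main result is the exact formula $g_G(k)=\max\{0,\delta(G,k)-k\}$ for all square-free powers of weakly chordal graphs, very well-covered graphs, simplicial graphs, and graphs whose induced cycles have length $3$ or $5$. In particular, the conjecture holds for all these graphs. For a chordal graph, $\delta(G,k)$ is a weighted domination number.
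\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph with vertex set $V$ and matching number $\nu(G)$, and let $R=\K[x_v\mid v\in V]$, where $\K$ is a field. The $k$-th \emph{square-free power} of the edge ideal $I(G)$ is
\[
I(G)^{[k]}=\Big\langle \prod_{v\in V(M)}x_v \;\Big|\; M \text{ is a matching of } G \text{ with } k \text{ edges}\Big\rangle .
\]
It is non-zero exactly when $k\le\nu(G)$. These ideals were introduced in \cite{BHZ}, and since \cite{EHHS1} a central aim has been to read their regularity and depth from the graph.

For the regularity there is a general combinatorial framework. Building on Erey and Hibi \cite{EH}, Chau, Das, Roy and Saha \cite{CDRS} defined the $k$-admissible matching number $\aim(G,k)$ and proved that $\reg I(G)^{[k]}\ge\aim(G,k)+k$ for all graphs. They established equality for block graphs, extending the case of forests \cite{CFL,EH}. They also asked about equality for larger classes, including weakly chordal and very well-covered graphs.

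Much less is known about the depth. For a graph without isolated vertices, the \emph{normalized depth function} is
\[
g_G(k)=\depth\big(R/I(G)^{[k]}\big)-(2k-1),\qquad 1\le k\le\nu(G).
\]
Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS2} defined such a function for every square-free monomial ideal, showed that it is non-negative, and conjectured that it is non-increasing. Seyed Fakhari \cite{SF} found cubic ideals for which it increases from $k=1$ to $k=2$, but the conjecture remains open for edge ideals. It was proved for certain cochordal graphs in \cite{FHH}, and for forests, by a recursion, in \cite{CFL}. Formulas and bounds are known for special families such as Cohen--Macaulay forests, cycles and whisker graphs \cite{DRS,GS}. For ordinary powers, depth formulas and monotonicity were obtained very recently in \cite{Ord}. For square-free powers, we know of no formula and no proof of the conjecture even for chordal graphs.

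In this article we give a counterpart of admissible matchings for the depth. Build each component of an induced subgraph $G[U]$ from one vertex by attaching ears, and pay $\lceil m/2\rceil$ for an ear with $m$ new vertices. Let $\mu(U)$ be the least total cost, and let $w(U)$ be $\mu(U)$ plus the number of components. We call $U$ \emph{$k$-admissible} if $\mu(U)\le k-1$. Writing $\delta(H)=\depth(\K[V(H)]/I(H))$, we put
\begin{align*}
\delta(G,k)&=\min\{w(U)+\delta(G\sm N[U])\mid U \text{ is $k$-admissible}\},\\
\gamma(G,k)&=\min\{w(U)\mid U \text{ is a $k$-admissible dominating set}\}.
\end{align*}
Our first two results hold for arbitrary graphs.

\medskip
\noindent\textbf{Theorem~\ref{thm:lower} and Corollary~\ref{cor:drop}.}
For $1\le k\le\nu(G)$, we have
\[
\depth\big(R/I(G)^{[k]}\big)\ge\delta(G,k)+k-1 .
\]
Equality holds if $k=1$ or $\delta(G,k)<\delta(G,k-1)$.

\medskip
\noindent\textbf{Theorem~\ref{thm:second}.}
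If $G$ has no isolated vertices and $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.

\medskip
Thus the phenomenon found in \cite{SF} does not occur for graphs. Our main theorem determines the whole depth function for four large classes.

\medskip
\noindent\textbf{Theorem~\ref{thm:main}.}
Let $G$ be a graph without isolated vertices. Suppose that $G$ is weakly chordal, very well-covered or simplicial, or that all its induced cycles have length $3$ or $5$. Then
\[
\depth\big(R/I(G)^{[k]}\big)=\max\{k,\delta(G,k)\}+k-1\qquad\text{for all }1\le k\le\nu(G).
\]
Hence $g_G$ decreases strictly until it reaches $0$, and then stays $0$. In the last two classes, and so for all chordal graphs, $\delta(G,k)=\gamma(G,k)$.

\medskip
These classes contain all chordal, cochordal, chordal bipartite and whisker graphs, and all unmixed bipartite graphs without isolated vertices. For a forest, $\gamma(G,k)$ is the least size of a dominating set that spans at most $k-1$ edges. We do not settle the conjecture for arbitrary graphs.

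Several ingredients have precedents. The invariant $\mu$ is due to Frank \cite{Frank}, and a variant of it governs the associated primes of ordinary powers \cite{LT}. The proof of Lemma~\ref{lem:shell} is a linear quotients argument for powers of complementary edge ideals (cf.\ \cite{FM}). That lemma may overlap with \cite{Ord}, where $T$-joins and these ideals are studied; we use no result of that paper. Ears and ranks of alternating matrices were related in \cite{SzSz}, and complete bipartite subgraphs were used to produce syzygies of $I(G)$ in \cite{Kim,NV}.

Section~\ref{sec:pre} fixes notation, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:min} gives a criterion for $g_G(k)=0$, and Section~\ref{sec:upper} gives a general upper bound. The main theorem is proved in Section~\ref{sec:main}. Section~\ref{sec:end} lists some open problems.

\section{Preliminaries}\label{sec:pre}

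We refer to \cite{LP} for matching theory and to \cite{HH} for monomial ideals.

\subsection{Combinatorics}
For $U\subseteq V$, let $N(U)$ be the set of vertices having a neighbor in $U$; it may meet $U$. Put $N[U]=U\cup N(U)$, and call $U$ \emph{dominating} if $N[U]=V$. We write $\nu(U)=\nu(G[U])$. The \emph{components} of $U$ are the vertex sets of the components of $G[U]$. We call $U$ \emph{matchable} if $G[U]$ has a perfect matching. The complex of independent sets of $G$ is denoted by $\Ind G$.

A graph is \emph{weakly chordal} if neither it nor its complement has an induced cycle of length at least $5$. It is \emph{very well-covered} if it has no isolated vertices and all maximal independent sets have size $|V|/2$. A vertex $x$ is \emph{simplicial} if $N[x]$ is a clique. A graph is \emph{simplicial} if each vertex lies in $N[x]$ for some simplicial vertex $x$.

\subsection{Commutative algebra}
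Extending the field changes no depth, so we assume that $\K$ is infinite. Let $\mathcal F=\Delta\sm\Delta'$, where $\Delta'\subseteq\Delta$ are simplicial complexes, possibly void. We write $C(\mathcal F)$ for the relative augmented chain complex over $\K$, and $H_i(\mathcal F)$, $H^i(\mathcal F)$ for its homology and cohomology. \emph{A set with $i$ elements is placed in degree $i$}, so $H_i(\Delta)=\widetilde H_{i-1}(\Delta;\K)$.

We call $\mathcal F$ a \emph{cone} with apex $v$ if it is closed under adding and removing $v$. Cones are acyclic. If a chain complex has a finite filtration and $H_i\ne0$, then some factor has $H_i\ne0$. The next lemma combines Hochster's formulas for Betti numbers and for local cohomology.

\begin{lemma}\label{lem:hochster}
Let $\Delta$ be a simplicial complex on $V$, and let $F,Z\subseteq V$ be disjoint. If $H_i(\lk_{\Delta[V\sm Z]}F)\ne0$, then $\depth\K[\Delta]\le|Z|+|F|+i$. Equality holds for some such triple with $Z=\emptyset$, and for some such triple with $F=\emptyset$.
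\end{lemma}

We have $\delta(H)=\depth\K[\Ind H]$, which is $0$ for the empty graph. Put
\[
\Delta_s(G)=\{W\subseteq V\mid\nu(W)\le s\},\qquad \M_s(G)=\Delta_s(G)\sm\Delta_{s-1}(G).
\]
Then $R/I(G)^{[k]}=\K[\Delta_{k-1}(G)]$.

Let $\Lambda(V)$ be the exterior algebra on generators $e_v$, $v\in V$, with monomial basis $e_W$, $W\subseteq V$. Let $\iota_v$ be the contraction by $v$, and put $\iota_y=\sum y_v\iota_v$ for $y\in\K^V$. Set $\ell_W=\sum_{v\in W}e_v$ and $\ell=\ell_V$. The cochain complex of $\Delta$ is $\Lambda(V)$ modulo the monomials of non-faces, with multiplication by $\ell$ as differential.

A \emph{matrix on $U$} will mean an alternating $U\times U$ matrix $A$ over $\K$ with $A_{uv}=0$ unless $\{u,v\}\in E(G)$. Put $A^{(j)}=\sum_{|W|=2j}\Pf(A[W])\,e_W$. Only matchable sets occur in this sum. The expansion of a Pfaffian along a row reads
\begin{equation}\label{eq:pf}
\iota_yA^{(j+1)}=-\Big(\sum_v(Ay)_ve_v\Big)A^{(j)}.
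\end{equation}
By Tutte's theorem, a generic matrix on $V$ has rank $2\nu(G)$.

\section{$k$-admissible sets and a general lower bound}\label{sec:lower}

\begin{definition}
An \emph{ear} on a set $U\subseteq V$ is a walk $u,z_1,\dots,z_m,u'$ in which $u,u'\in U$ may coincide, $m\ge1$, and the $z_i$ are distinct vertices outside $U$. Its \emph{cost} is $\lceil m/2\rceil$, and \emph{attaching} it means adding $z_1,\dots,z_m$ to $U$.

If $G[C]$ is connected, then $\mu(C)$ is the least total cost of building $C$ from one of its vertices by attaching ears. For a set $U$ with components $C_1,\dots,C_c$, put $\mu(U)=\sum\mu(C_i)$ and $w(U)=\mu(U)+c$. The set $U$ is \emph{$k$-admissible} if $\mu(U)\le k-1$. The numbers $\delta(G,k)$ and $\gamma(G,k)$ are defined as in the introduction.
\end{definition}

\begin{remark}\label{rem:mu}
\begin{enumerate}
\item A single vertex adjacent to $U$ can be attached at cost $1$. Hence $\lfloor|C|/2\rfloor\le\mu(C)\le|C|-1$ for connected $C$. The lower bound is attained by cycles and cliques, and the upper bound by trees.
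\item The $1$-admissible sets are the independent sets. Thus $\gamma(G,1)$ is the least size of a maximal independent set, and $\delta(G)=\delta(G,1)\ge\delta(G,2)\ge\cdots$ by Lemma~\ref{lem:hochster}.
\item By \cite{Frank}, $\mu(U)$ is the largest size of a set of edges of $G[U]$ containing at most half of the edges of each cycle. We will not need this.
\end{enumerate}
\end{remark}

The following lemma explains how ears arise from homology.

\begin{lemma}\label{lem:shell}
Let $G[C]$ be connected, and let $\Sigma_j=\{W\subseteq C\mid |W|-\nu(W)\le j\}$. If $H_i(\Sigma_j)\ne0$, then $i=2j$ and $j\le|C|-w(C)$.
\end{lemma}

\begin{proof}
The cases $|C|=1$ and $j\le0$ are clear, so we exclude them. Let $\mathcal B$ be the set of degree vectors of multisets of $j$ edges of $G[C]$. The least number of edges covering $W$ is $|W|-\nu(W)$. So $\Sigma_j$ is generated by the sets $\supp b$ with $b\in\mathcal B$.

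Order $C$ as $v_1<v_2<\cdots$ so that every vertex but $v_1$ has an earlier neighbor. Write $b'\prec b$ if $b'_z<b_z$ at the last vertex $z$ where they differ. With $\varepsilon_z$ denoting a unit vector, put
\[
\set(b)=\{z\mid b-\varepsilon_z+\varepsilon_{z'}\in\mathcal B\text{ for some }z'<z\}\subseteq\supp b .
\]

\noindent\textbf{Claim:} If $b'\prec b$, then the last vertex $z$ where they differ lies in $\set(b)$.

\noindent\textit{Proof of the Claim}: Take multisets $B,B'$ with degrees $b,b'$, and view them as the color classes of a multigraph. Follow a maximal alternating trail that starts at $z$ with an edge of $B$, and let $y$ be its end.

If the last edge is in $B'$, then the trail uses all edges of $B$ at $y$. This forces $y\ne z$ and $b'_y>b_y$, so $y<z$. Switching $B$ along the trail gives $b-\varepsilon_z+\varepsilon_y\in\mathcal B$.

If the last edge is in $B$, then similarly $b_y>b'_y$, so $y\le z$. Switching gives $j-1$ edges with degree vector $b-\varepsilon_z-\varepsilon_y$. It now suffices to find a neighbor of $y$ that precedes $z$. This is clear if $y\ne v_1$. If $y=v_1$, choose $x$ with $b_x<b'_x$. Then $v_1<x<z$, so $v_2$ is such a neighbor. This proves the Claim.

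\smallskip
Add the simplices $\supp b$ in the order $\prec$. By the Claim, a set $W\subseteq\supp b$ lies in an earlier simplex if and only if some $z\in\set(b)$ has $z\notin W$ or $b_z\ge2$. So either there are no new faces, or $b$ equals $1$ on $\set(b)$ and the new faces are the $W$ with $\set(b)\subseteq W\subseteq\supp b$. These form a cone unless $\set(b)=\supp b$. Therefore $H_i(\Sigma_j)\ne0$ yields a matching $M$ with $j$ edges whose degree vector $b$ satisfies $\set(b)=V(M)$, and $i=2j$.

We now build $C$ from $U=\{v_1\}$, so that no edge of $M$ ever has exactly one end in $U$. Let $z$ be the first vertex outside $U$. It has a neighbor in $U$. If $z\notin V(M)$, attach it at cost $1$.

Otherwise, there is a multiset $B'$ with degree vector $b-\varepsilon_z+\varepsilon_{z'}$, where $z'\in U$. Outside $U$, each vertex of $V(M)\sm\{z\}$ meets exactly one edge of $B'$, and the other vertices meet none. Hence the walk from $z$ that alternates between $M$ and $B'$ visits distinct vertices $z=z_1,\dots,z_{2h}$ and then enters $U$ by an edge of $B'$. This gives an ear of cost $h$ containing $h$ new edges of $M$.

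The total cost is $(|C|-1-2j)+j$. Thus $w(C)\le|C|-j$.
\end{proof}

For $Y\subseteq V$, put $\D_t(Y)=\{Z\subseteq Y\mid |Z|+\nu(Y\sm Z)=t\}$. The function $|Z|+\nu(Y\sm Z)$ is monotone in $Z$, so this is a difference of simplicial complexes.

\begin{lemma}\label{lem:local}
If $H_q(\D_t(Y))\ne0$, then $t\ge\mu(Y)$ and $|Y|+q\ge t+w(Y)$.
\end{lemma}

\begin{proof}
If $C_1,\dots,C_c$ are the components of $Y$, then $C(\D_t(Y))$ is the direct sum of the complexes $\bigotimes_iC(\D_{t_i}(C_i))$ with $\sum t_i=t$. So we may assume that $Y$ is connected.

Put $j=|Y|-t$ and $i=|Y|-q$. Taking complements identifies $C(\D_t(Y))$ with the dual of $C(\Sigma_j\sm\Sigma_{j-1})$. Hence $H_i(\Sigma_j)\ne0$ or $H_{i-1}(\Sigma_{j-1})\ne0$. In both cases Lemma~\ref{lem:shell} shows that $j-1$ and $i-j$ are at most $|Y|-w(Y)$. These are the two assertions.
\end{proof}

The next lemma separates the matchings inside a set $Y$ from the independence complex of $G\sm N[Y]$.

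\begin{lemma}\label{lem:model}
Let $s\ge0$. The complex $C(\M_s(G))$ is quasi-isomorphic to a complex with a filtration whose factors $T_Y$, $Y\subseteq V$, have the following properties.
\begin{enumerate}
\item $T_\emptyset$ is a subcomplex, and $H_{s+i}(T_\emptyset)$ is a direct sum of $\binom{|V|}{s}$ copies of $H_i(\Ind G)$.
\item If $H_d(T_Y)\ne0$, then $G[Y]$ has no isolated vertices, $\mu(Y)\le s$, and $H_i(\Ind(G\sm N[Y]))\ne0$ for some $i\le d-s-w(Y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the triples $(X,P,Y)$ of subsets of $V$, not necessarily disjoint, such that $X$ is independent and $X\cap N(Y)=\emptyset$. They form a simplicial complex on three disjoint copies of $V$. On it, the function
\[
h(X,P,Y)=|P|+\nu(Y\sm P)
\]
is monotone. Let $T=C(\{h=s\})$. The triples with $X=P=\emptyset$ span the subcomplex $C(\M_s(G))$.

Filter the quotient by $|X|+|P|$. The factors split into summands in which $(X,P)\ne(\emptyset,\emptyset)$ is fixed and only $Y$ varies. Each summand is a cone. Indeed, any $x\in X$ is an apex, because $x$ has no neighbor in $X\cup Y$. If $X=\emptyset$, then any element of $P$ is an apex. So $C(\M_s(G))\to T$ is a quasi-isomorphism.

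Now filter $T$ according to $Y$, in order of increasing size. The factor $T_Y$ is
\[
C\big(\Ind(G\sm N(Y))\big)\otimes C\big(\{P\mid |P|+\nu(Y\sm P)=s\}\big),
\]
with degrees raised by $|Y|$. Removing an element of $Q=P\sm Y$ lowers $h$. Hence the second tensor factor is the direct sum, over $Q\subseteq V\sm Y$, of the complexes $C(\D_{s-|Q|}(Y))$ with degrees raised by $|Q|$. This gives (1).

An isolated vertex of $G[Y]$ is an apex of $\Ind(G\sm N(Y))$. If there is none, then $N(Y)=N[Y]$. So $H_d(T_Y)\ne0$ gives $d=i+|Y|+|Q|+q$ with $H_i(\Ind(G\sm N[Y]))\ne0$ and $H_q(\D_{s-|Q|}(Y))\ne0$. By Lemma~\ref{lem:local}, $\mu(Y)\le s$ and $d\ge i+s+w(Y)$.
\end{proof}

\begin{theorem}\label{thm:lower}
For every graph $G$ and every $1\le k\le\nu(G)$,
\[
\depth\big(R/I(G)^{[k]}\big)\ge\delta(G,k)+k-1 .
\]
\end{theorem}

\begin{proof}
Let $s=k-1$. By Lemma~\ref{lem:hochster}, the depth equals $|Z|+d$ for some $Z$ with $H_d(\Delta_s(G\sm Z))\ne0$. Since the ideal is non-zero, $Z\ne V$.

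The cone over $\Delta_{s-1}(G\sm Z)$ with any apex in $V\sm Z$ lies in $\Delta_s(G\sm Z)$. So the inclusion of the first complex in the second is zero on homology, and $H_d(\M_s(G\sm Z))\ne0$. Lemma~\ref{lem:model}, applied to $G\sm Z$, gives a $k$-admissible set $Y$ and $i\le d-s-w(Y)$ with $H_i(\Ind(G\sm(Z\cup N[Y])))\ne0$. By Lemma~\ref{lem:hochster},
\[
\delta(G,k)\le w(Y)+\delta(G\sm N[Y])\le w(Y)+|Z|+i\le|Z|+d-s.\qedhere
\]
\end{proof}

\section{Square-free powers of minimum depth}\label{sec:min}

Let $\Z(G)$ be the set of integers $k\ge0$ for which some non-zero combination $\varphi$ of the monomials $e_W$, with $W$ matchable of size $2k$, satisfies $\ell\varphi=0$.

\begin{remark}\label{rem:Z}
\begin{enumerate}
\item If $1\le k\in\Z(G)$, then $\depth(R/I(G)^{[k]})\le2k-1$. Indeed, $\varphi=\ell\psi$ with $\psi=\iota_v\varphi$. So $\psi$ is a cocycle of $\Delta_{k-1}(G)$. It is not a coboundary, because all sets of size $2k-1$ are faces and $\ell\psi\ne0$.
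\item If $G'$ is a spanning subgraph of $G$, then $\Z(G')\subseteq\Z(G)$.
\item Multiplying forms shows that $\Z(G_1)+\Z(G_2)\subseteq\Z(G_1\sqcup G_2)$.
\end{enumerate}
\end{remark}

We shall construct such forms from Pfaffians. Ears supply the matrices.

\begin{lemma}\label{lem:matrix}
If $G[C]$ is connected, then there is a matrix $A_C$ on $C$ with zero row sums and with a non-zero principal Pfaffian of size $2(|C|-w(C))$.
\end{lemma}

\begin{proof}
Follow a sequence of ears of total cost $\mu(C)$. Suppose that $A$ is a matrix with zero row sums on the current set $U$, and $\Pf(A[W])\ne0$. We start with $A=0$ and $W=\emptyset$. Let the next ear have new vertices $z_1,\dots,z_m$, and extend $A$ by zeros. If $m=1$, keep $W$.

If $m\ge2$, close the ear to a cycle through $G[U]$. Let $A'$ be the alternating adjacency matrix of a cyclic orientation of this cycle. It has zero row sums. Put $h=\lfloor m/2\rfloor$. As a polynomial in $\tau$, the Pfaffian of $A+\tau A'$ on $W\cup\{z_1,\dots,z_{2h}\}$ has lowest term $\pm\tau^h\Pf(A[W])$. So it is non-zero for some $\tau\in\K$.

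Finally, the numbers $\lfloor m/2\rfloor$ add up to $|C|-1-\mu(C)$.
\end{proof}

For a matrix $A$ on $F\subseteq V$, let $D(A)$ be the union of the supports of the vectors in $\ker A$. We call $(F,A)$ a \emph{frame} if every vertex outside $F$ has a neighbor in $D(A)$. Its \emph{value} is $|F|-\frac12\rank A$. If $F$ is dominating and $A$ has zero row sums, then $(F,A)$ is a frame.

\begin{proposition}\label{prop:frame}
Let $G$ have no isolated vertices. Then $\nu(G)\in\Z(G)$. If $G$ has a frame of value at most $k$, and $k\le\nu(G)$, then $k\in\Z(G)$.
\end{proposition}

\begin{proof}
\textbf{Claim 1:} If a matrix $\Omega$ on $V$ has no zero row and $\rank\Omega\le2k\le2\nu(G)$, then $k\in\Z(G)$.

\noindent\textit{Proof of Claim 1}: Change $\Omega$ into a generic matrix, one edge at a time. No zero row appears, and each step changes the rank by at most $2$. So we may assume that $\rank\Omega=2k$. Choose $y$ such that $\Omega y$ has no zero coordinate. By \eqref{eq:pf}, the non-zero form $\Omega^{(k)}$ is annihilated by $\sum(\Omega y)_ve_v$. Rescaling the $e_v$ proves Claim 1.

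\smallskip
In particular, $\nu(G)\in\Z(G)$. Now choose a frame $(F,A)$ of value at most $k$ with $|F|$ least. Choose $y\in\ker A$ with support $D(A)$, and extend it by zeros. Extend $A$ to a matrix $\Omega$ on $V$ with generic entries at the edges not contained in $F$. Then $\Omega y$ has support exactly $V\sm F$.

\smallskip
\noindent\textbf{Claim 2:} The rows of $\Omega$ indexed by $F$ are linearly independent.

\noindent\textit{Proof of Claim 2}: Suppose that $\Omega x=0$, where $x\ne0$ is supported in $F$.

Assume first that some $v\in\supp x$ has a neighbor $u\in F$. Put $F'=F\sm\{v\}$ and $A'=A[F']$. Then $\rank A'=\rank A$. The vector $y'=y-(y_v/x_v)x$ lies in $\ker A'$, and $\Omega y'=\Omega y$. So every vertex outside $F$ has a neighbor in $\supp y'$. If $y'_u\ne0$, then $(F',A')$ is a frame. If $y'_u=0$, replace the row and column of $u$ in $A'$ by zeros. The rank drops by at most $2$, and the new kernel contains $y'$ and $\varepsilon_u$. In both cases we get a frame on $F'$ of value at most $k$, a contradiction.

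Thus the vertices of $\supp x$ are isolated in $G[F]$. Their rows in $\Omega$ are generic and dependent, so $\supp x$ cannot be matched into $V\sm F$. By Hall's theorem, $|N(S)|<|S|$ for some $S\subseteq\supp x$. Replace $F$ by $(F\sm S)\cup N(S)$, with zero rows and columns at $N(S)$. Since $G$ has no isolated vertices, this is a frame. It has smaller size and smaller value, a contradiction. This proves Claim 2.

\smallskip
So $\Omega$ has no zero row, and by Claim 1 we may assume that $\rank\Omega>2k$. Extend $F$ to a set $B$ indexing a basis of the rows. Then $\Omega[B]$ is non-singular. We enlarge $W=F$ to $B$ one vertex at a time, and follow the number $|W|-\frac12\rank\Omega[W]$.

If $\Omega[W]$ has a kernel vector $x\ne0$, we add a vertex $v\in B$ with $(\Omega x)_v\ne0$. The rank grows by $2$, so the number is unchanged. If $\Omega[W]$ is non-singular, we add any vertex, and the number grows by $1$. It starts at most at $k$ and ends above $k$. Hence we meet a set $W\supseteq F$ of size $2k$ with $\Pf(\Omega[W])\ne0$.

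Thus the sum $\varphi$ of the terms of $\Omega^{(k)}$ divisible by $e_F$ is non-zero. As $\supp y\subseteq F$, no term of $\iota_y\Omega^{(k+1)}$ is divisible by $e_F$. So \eqref{eq:pf} gives $\big(\sum_{v\notin F}(\Omega y)_ve_v\big)\varphi=0$. Also $e_v\varphi=0$ for $v\in F$. Rescaling the $e_v$ gives $k\in\Z(G)$.
\end{proof}

Taking the direct sum of the matrices $A_C$ over the components of $U$, we obtain the following.

\begin{corollary}\label{cor:zero}
If $G$ has no isolated vertices and $U$ is a dominating set, then $k\in\Z(G)$ and $g_G(k)=0$ for all $w(U)\le k\le\nu(G)$.
\end{corollary}

\section{A general upper bound}\label{sec:upper}

Fix $U\subseteq V$ with components $C_1,\dots,C_c$. Let $G'=G\sm N[U]$ have vertex set $V'$, and let $z\in\Lambda(V')$ represent a non-zero class in $H^m(\Ind G')$. Put
\[
s=\mu(U),\qquad r=w(U)+m,\qquad p=s+r-|U| .
\]
Our aim is to transfer $z$ to the link of $U$ in $\Delta_s(G)$.

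Define the \emph{level} of a set $S\subseteq V$, and of the monomial $e_S$, to be
\[
f(S)=|S\cap U|+\nu(U\mathbin{\triangle}S),
\]
where $\triangle$ denotes symmetric difference. Adding a vertex to $S$ raises $f$ by $0$ or $1$. So $\Theta_t=\{S\mid f(S)\le t\}$ is a simplicial complex. For $Z\subseteq U$, put
\[
L_t^Z=\{X\subseteq V\sm U\mid Z\cup X\in\Theta_t\}=\lk_{\Delta_{t-|Z|}(G\sm Z)}(U\sm Z),\qquad L_t=L_t^\emptyset .
\]

Let $\pi\colon V\to U\cup V'$ fix $U\cup V'$ and send every other vertex to one of its neighbors in $U$. Then
\begin{equation}\label{eq:pi}
f(S)\ge f(\pi(S)).
\end{equation}
To see this, put $Z=S\cap U$ and $Z'=\pi(S)\cap U$. Matching each vertex of $Z'\sm Z$ to a preimage in $S$ shows that $\nu(U\mathbin{\triangle}S)\ge|Z'\sm Z|+\nu(U\sm Z')+\nu(S\cap V')$, which is \eqref{eq:pi}. Hence the algebra map $\pi^*\colon\Lambda(U\cup V')\to\Lambda(V)$, $e_v\mapsto\ell_{\pi^{-1}(v)}$, does not lower levels. It sends $\ell_{U\cup V'}$ to $\ell$.

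Let $\rho_i=|C_i|-w(C_i)$. By Lemma~\ref{lem:matrix} and \eqref{eq:pf}, the form $A_{C_i}^{(\rho_i)}$ is non-zero and is annihilated by $\sum_{v\in C_i}\iota_v$. Replacing each monomial by the complementary one in $C_i$, with the usual sign, we get a non-zero form $\lambda_i\in\Lambda(C_i)$ with $\ell_{C_i}\lambda_i=0$. Its monomials belong to $\D_{\mu(C_i)+1}(C_i)$. Choose $u_i\in C_i$ and put
\[
\psi_i=\iota_{u_i}\lambda_i,\qquad \psi=\psi_1\cdots\psi_c\,z .
\]
Then $\ell_{C_i}\psi_i=\lambda_i$. The degree of $\psi_i$ is $p_i=2\mu(C_i)+1-|C_i|$, so $\psi$ has degree $p$.

\begin{lemma}\label{lem:twist}
Suppose that $H^{p-|Z|}(L_s^Z)=0$ for all non-empty $Z\subseteq U$. Then, for every choice of $\pi$ and of the $u_i$, the form $\pi^*\psi$ restricts to a non-zero class in $H^p(L_s)$.
\end{lemma}

\begin{proof}
Let $\Theta'_t=\Theta_t[U\cup V']$. No edge joins two of the sets $C_1,\dots,C_c,V'$. Hence $C(\Theta'_t\sm\Theta'_{t-1})$ is the direct sum of the complexes
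\[
C(\D_{t_1}(C_1))\otimes\dots\otimes C(\D_{t_c}(C_c))\otimes C(\M_{t'}(G')),\qquad t_1+\dots+t_c+t'=t .
\]
For $t\le s$, Lemma~\ref{lem:local} shows that all these are acyclic, except the one with $t_i=\mu(C_i)$ for all $i$ and $t'=0$. So this summand computes the cohomology of $\Theta'_s$.

A set $Z\subseteq C_i$ of size $p_i$ satisfies $|Z|+\nu(C_i\sm Z)\le(|C_i|+p_i)/2<\mu(C_i)+1$. Since $\psi_i$ is a contraction of $\lambda_i$, it is therefore a cocycle of $\D_{\mu(C_i)}(C_i)$. If it were a coboundary, the same inequality would give $\psi_i=\ell_{C_i}\alpha$ in $\Lambda(C_i)$, and so $\lambda_i=0$. By the K\"unneth formula, $\psi$ represents a non-zero class in $H^p(\Theta'_s)$.

By \eqref{eq:pi}, $\pi^*\psi$ is a cocycle of $\Theta_s$. Its class is non-zero, since it restricts to $\psi$. Finally, $C(\Theta_s\sm L_s)$ is filtered by the complexes $C(L_s^Z)$, $Z\ne\emptyset$, with degrees raised by $|Z|$. So $H^p(\Theta_s\sm L_s)=0$, and $H^p(\Theta_s)\to H^p(L_s)$ is injective.
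\end{proof}

To reach the higher powers, we need classes $z$ that are products.

\begin{definition}
Suppose that the vertex set of a graph $H$ is partitioned into non-empty sets $B_1^+,B_1^-,\dots,B_m^+,B_m^-$, where each vertex of $B_i^+$ is adjacent to each vertex of $B_i^-$. Then $\ell_{B_1^+}\cdots\ell_{B_m^+}$ is a cocycle of $\Ind H$. We call it a \emph{biclique cocycle}. For the empty graph, $1$ is a biclique cocycle with $m=0$.
\end{definition}

\begin{theorem}\label{thm:upper}
With the notation above, let $s<k\le\nu(G)$. Suppose that $s=0$ or $\delta(G,s)>r$.
\begin{enumerate}
\item We have $\depth(R/I(G)^{[s+1]})\le r+s$.
\item If $z$ is a biclique cocycle and $G$ has no isolated vertices, then
\[
\depth\big(R/I(G)^{[k]}\big)\le\max\{k,r\}+k-1 .
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that $H^{p-|Z|}(L_s^Z)\ne0$ for some non-empty $Z\subseteq U$. Then $|Z|\le s$, and Lemma~\ref{lem:hochster} gives
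\[
\depth\K[\Delta_{s-|Z|}(G)]\le|U|+p-|Z|=r+s-|Z| .
\]
By Theorem~\ref{thm:lower}, $\delta(G,s)\le\delta(G,s-|Z|+1)\le r$, a contradiction. So Lemma~\ref{lem:twist} applies, and (1) follows from Lemma~\ref{lem:hochster}.

For (2), put $j=k-1-s$, $C_{c+i}=B_i^+\cup B_i^-$ and $\psi_{c+i}=\ell_{B_i^+}$. Thus $\psi=\psi_1\cdots\psi_{c+m}$. A \emph{representative} of an index $i\le c$ is a vertex outside $U$ with a neighbor in $C_i$. A representative of the index $c+i$ is a vertex of $B_i^-$.

\smallskip
\noindent\textbf{Case I:} Some $j+1$ indices $i_0,\dots,i_j$ have distinct representatives $x_0,\dots,x_j$.

Choose $\pi$ with $\pi(x_a)\in C_{i_a}$ for all $a$, and take $u_{i_a}=\pi(x_a)$ whenever $i_a\le c$. Then $\iota_{\pi(x_a)}\psi=0$ for all $a$. Put $\psi'=\ell_{C_{i_1}}\cdots\ell_{C_{i_j}}\psi$.

The form $\ell_{U\cup V'}\psi'$ is a sum of products in which $j+1$ of the factors $\psi_i$ are replaced by $\ell_{C_i}\psi_i$. Each replacement raises by one the contribution of $C_i$ to the level; for $i>c$ it supplies an edge inside $C_i$. So all monomials of $\ell_{U\cup V'}\psi'$ have level at least $s+j+1=k$. Hence $\pi^*\psi'$ restricts to a cocycle of $L_{k-1}$.

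The operator $\iota_{x_a}-\iota_{x_0}$ anticommutes with $\ell$ and lowers levels by at most one. It therefore induces maps $H^{i+1}(L_{t+1})\to H^i(L_t)$. Since $\iota_x\pi^*=\pi^*\iota_{\pi(x)}$, the composite of these operators for $a=1,\dots,j$ sends $\pi^*\psi'$ to $\pm\pi^*\psi$. By Lemma~\ref{lem:twist}, $H^{p+j}(L_{k-1})\ne0$. So the depth is at most $|U|+p+j=r+k-1$.

\smallskip
\noindent\textbf{Case II:} There are no such indices.

Then at most $j-m$ of the indices $1,\dots,c$ can be given distinct representatives. By K\"onig's theorem, we can select $a$ components of $U$ and a set $Q\subseteq N[U]\sm U$, with $a+|Q|\le j-m$, so that every edge between $U$ and $V\sm U$ meets $Q$ or a selected component.

An unselected component with one vertex has a neighbor in $Q$. Any other unselected component $C$ is dominated by the smaller color class of a spanning tree, which has at most $\lfloor|C|/2\rfloor\le\mu(C)$ vertices. Let $F$ be the union of these classes, the selected components, and $Q$. Then $F$ dominates $G_0=G[N[U]]$. Put the matrices $A_C$ on the selected components and zeros elsewhere. This gives a frame of $G_0$ of value at most $s+a+|Q|\le k-m$.

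The graph $G_0$ has no isolated vertices. By Proposition~\ref{prop:frame}, $\Z(G_0)$ contains all integers from $\min\{k-m,\nu(G_0)\}$ to $\nu(G_0)$; this is trivial if $G_0$ is empty. Let $G_i$ be the complete bipartite graph with sides $B_i^\pm$. Then $\Z(G_i)$ contains $1$, by the form $\ell_{B_i^+}\ell_{B_i^-}$. It contains $2,\dots,\nu(G_i)$ by Corollary~\ref{cor:zero}, applied to an edge.

Let $G^*=G_0\sqcup\dots\sqcup G_m$, a spanning subgraph of $G$. If $k\le\nu(G^*)$, then $k\in\Z(G^*)$ by Remark~\ref{rem:Z}. Otherwise, add edges of $G$ to $G^*$ until the matching number is $k$, and apply Proposition~\ref{prop:frame}. In both cases $k\in\Z(G)$, so the depth is at most $2k-1$.
\end{proof}

\begin{corollary}\label{cor:drop}
Equality holds in Theorem~\ref{thm:lower} if $k=1$ or $\delta(G,k)<\delta(G,k-1)$.
\end{corollary}

\begin{proof}
Let $U$ attain $\delta(G,k)$. Then $\mu(U)=k-1$. By Lemma~\ref{lem:hochster}, after adding to $U$ an independent set of $G\sm N[U]$, we have $H^m(\Ind(G\sm N[U]))\ne0$ with $w(U)+m=\delta(G,k)$. Now apply Theorem~\ref{thm:upper}(1).
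\end{proof}

\begin{theorem}\label{thm:second}
If $G$ has no isolated vertices and $\nu(G)\ge2$, then $g_G(2)\le g_G(1)$.
\end{theorem}

\begin{proof}
We must show that $\depth\K[\Delta_1(G)]\le\delta(G)+2$. Choose an independent set $F$, maximal under inclusion, with $|F|+\delta(G\sm N[F])=\delta(G)$. Put $H=G\sm N[F]$ and $d=\delta(H)$. By maximality and Lemma~\ref{lem:hochster}, $H_d(\Ind H)\ne0$, and $\delta(H\sm N[v])\ge d$ for all $v\in V(H)$.

If $H$ is empty, apply Theorem~\ref{thm:upper}(2) with $U=F$ and $z=1$. Otherwise $H$ has at least two vertices, and we apply Lemma~\ref{lem:model} to $H$ with $s=1$.

\smallskip
\noindent\textbf{Case I:} Some $T_Y$ with $Y\ne\emptyset$ has homology in a degree at most $d+2$.

Then $Y$ is an edge or a triangle, $w(Y)=2$, and $H^m(\Ind(H\sm N[Y]))\ne0$ for some $m\le d-1$. Take $U=F\cup Y$, so that $p=m+3-|Y|$. For non-empty $Z$, the complex $L_1^Z$ is void unless $Y=\{u,v\}$ and $Z=\{u\}$. In that case it equals $\Ind(H\sm N[v])$, which has no cohomology in degree $p-1=m<d$. By Lemma~\ref{lem:twist}, the depth is at most $|U|+p=|F|+m+3\le\delta(G)+2$.

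\smallskip
\noindent\textbf{Case II:} There is no such $Y$.

Then $\dim H^{d+1}(\M_1(H))=|V(H)|\cdot\dim H^d(\Ind H)$. So the second map in the exact sequence
\[
H^d(\Ind H)\to H^{d+1}(\M_1(H))\to H^{d+1}(\Delta_1(H))
\]
is non-zero. Thus $\Delta_1(H)$ has a non-trivial cocycle of degree $d+1$, each monomial of which contains an edge.

A set containing an edge of $H$ and a vertex of $N(F)$ is not a face of $\lk_{\Delta_1(G)}F$. So the same form is a cocycle of this link. It is non-trivial, since it is non-trivial on the induced subcomplex $\Delta_1(H)$. Hence the depth is at most $|F|+d+1=\delta(G)+1$.
\end{proof}

\section{Square-free powers of weakly chordal and other graphs}\label{sec:main}

Call a graph $H$ \emph{tame} if there are an independent set $F$ and a biclique cocycle of $H\sm N[F]$ of degree $\delta(H)-|F|$ whose class is non-zero.

\begin{proposition}\label{prop:tame}
Let $G$ have no isolated vertices, and suppose that $G\sm N[U]$ is tame for every $U\subseteq V$. Then $\depth(R/I(G)^{[k]})=\max\{k,\delta(G,k)\}+k-1$ for $1\le k\le\nu(G)$.
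\end{proposition}

\begin{proof}
The inequality $\ge$ follows from Theorem~\ref{thm:lower} and $g_G(k)\ge0$. For the converse, let $r=\delta(G,k)$. Among the $k$-admissible sets attaining $r$, choose $U_0$ with $s=\mu(U_0)$ least. Then $s=0$ or $\delta(G,s)>r$. Let $F$ and $z$ witness that $G\sm N[U_0]$ is tame, and put $U=U_0\cup F$. Then $\mu(U)=s$ and $w(U)+\deg z=r$. Now apply Theorem~\ref{thm:upper}(2).
\end{proof}

We verify tameness using three known facts.
\begin{enumerate}
\item[(F1)] Every non-complete weakly chordal graph has a \emph{two-pair}, that is, two non-adjacent vertices such that all induced paths between them have two edges \cite{HHM}. Joining a two-pair by an edge preserves weak chordality \cite{SS}.
\item[(F2)] A very well-covered graph has a perfect matching such that, for each of its edges $\{x,y\}$, every neighbor of $x$ is adjacent to (and so distinct from) every neighbor of $y$ \cite{Fav}.
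\item[(F3)] The complex $\Ind H$ is vertex decomposable if all induced cycles of $H$ have length $3$ or $5$. It is also vertex decomposable if each non-empty graph $H\sm N[F]$, with $F$ independent, has a simplicial vertex \cite{Wood}.
\end{enumerate}

\begin{lemma}\label{lem:span}
If $G$ is weakly chordal or very well-covered, then for every $U\subseteq V$ the cohomology of $\Ind(G\sm N[U])$ is spanned by classes of biclique cocycles. Consequently, $G\sm N[U]$ is tame.
\end{lemma}

\begin{proof}
The second assertion follows from the first, applied to the sets $U\cup F$, and Lemma~\ref{lem:hochster}. We prove the first by induction on the number of edges, within a class of graphs $H$ containing all $G\sm N[U]$. It is clear if $H$ is empty or has an isolated vertex.

\smallskip
\noindent\textbf{Case I:} $H$ is weakly chordal.

We split off an edge, as in \cite{NV}. By (F1), $H$ has an edge $e=\{u,v\}$ that is a two-pair of the complement $H^c$, and $H-e$ is weakly chordal. No path of $H^c$ joins $u$ to $v$ inside $N_H[e]$. Indeed, a shortest one would have two edges, and its middle vertex would lie outside $N_H[e]$. Hence $N_H[e]=B^+\sqcup B^-$, where $u\in B^+$, $v\in B^-$, and $H$ has all edges between $B^+$ and $B^-$.

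Put $H'=H\sm N_H[e]$. The faces of $\Ind(H-e)$ outside $\Ind H$ are the sets $e\cup X$ with $X\in\Ind H'$. So there is an exact sequence
\[
H^i(\Ind(H-e))\to H^i(\Ind H)\to H^{i-1}(\Ind H').
\]
The first map preserves biclique cocycles. If $z'$ is a biclique cocycle of $H'$, then $\ell_{B^+}z'$ is one of $H$, and the second map sends it to $\pm z'$. The assertion follows by induction.

\smallskip
\noindent\textbf{Case II:} After removing its isolated vertices, $H$ has a perfect matching as in (F2).

This class is closed under $H\mapsto H\sm N[U]$. Indeed, suppose that $x$ survives and its partner $y$ does not. Then $y$ has a neighbor in $U$, which is adjacent to all of $N(x)$. So $x$ becomes isolated.

Let $\{x,y\}$ be an edge of the matching, and put $H'=H\sm N[\{x,y\}]$. The link of a vertex in $N(x)\sm\{y\}$ is a cone with apex $y$, and the link of a vertex in $N(y)\sm\{x\}$ is a cone with apex $x$. Deleting these vertices one at a time shows that restriction to $\Ind(H[\{x,y\}]\sqcup H')$ is an isomorphism on cohomology. The cohomology of this suspension is spanned by the classes $e_xz'$, where $z'$ is a biclique cocycle of $H'$. These are the restrictions of the biclique cocycles $\ell_{N(y)}z'$ of $H$.
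\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $G$ be a graph without isolated vertices that satisfies one of the following:
\begin{enumerate}
\item $G$ is weakly chordal;
\item $G$ is very well-covered;
\item $G$ is simplicial;
\item all induced cycles of $G$ have length $3$ or $5$.
\end{enumerate}
Then, for all $1\le k\le\nu(G)$,
\[
\depth\big(R/I(G)^{[k]}\big)=\max\{k,\delta(G,k)\}+k-1 .
\]
In particular, $g_G(k+1)\le\max\{0,g_G(k)-1\}$ for $k<\nu(G)$. In cases \textup{(3)} and \textup{(4)}, we have $\delta(G,k)=\gamma(G,k)$.
\end{theorem}

\begin{proof}
In cases (1) and (2), the formula follows from Lemma~\ref{lem:span} and Proposition~\ref{prop:tame}.

Conditions (3) and (4) pass to $H=G\sm N[U]$. This is clear for (4). For (3), note that if a simplicial vertex $x$ lies in $N[U]$, then $U$ meets the clique $N[x]$, so $N[x]\subseteq N[U]$. By (F3), $\Ind H$ is vertex decomposable, and so sequentially Cohen--Macaulay. Hence $\delta(H)=|F|$ for a smallest facet $F$. Then $H\sm N[F]$ is empty, so $H$ is tame, and Proposition~\ref{prop:tame} applies.

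Moreover, $U\cup F$ is dominating, $\mu(U\cup F)=\mu(U)$, and $w(U\cup F)=w(U)+\delta(H)$. This gives $\gamma(G,k)\le\delta(G,k)$, and the reverse inequality holds by definition.

Finally, $g_G(k)=\max\{0,\delta(G,k)-k\}$, and $\delta(G,k)$ is non-increasing in $k$.
\end{proof}

In cases (1) and (2), the numbers $\delta(G\sm N[U])$ are given by the combinatorial formulas of \cite{NV} and \cite{KTY}. So in all four cases the depth of every square-free power is independent of the field.

\begin{example}
If $G[U]$ is a forest, then $w(U)=|U|$ and $\mu(U)=|E(G[U])|$. For the path on $n$ vertices, $\gamma(G,k)=\lceil n/3\rceil$ for all $k$. So $g_G(k)=\max\{0,\lceil n/3\rceil-k\}$, as in \cite{CFL}.

Now let $G$ be the cycle $C_n$ with a whisker at each vertex. A dominating set has at least $n$ vertices, and it induces a forest unless it contains the cycle. The cycle itself has $\mu=\lfloor n/2\rfloor$. Hence $g_G(k)=n-k$ for $k\le\lfloor n/2\rfloor$, and $g_G(k)=0$ for larger $k$. The sudden drop occurs when the cycle becomes admissible.
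\end{example}

\section{Concluding remarks and some open problems}\label{sec:end}

The formula of Theorem~\ref{thm:main} does not hold for all graphs. The cycle $C_7$ has $\delta(C_7,2)\le\delta(C_7)=2$, while $\depth(R/I(C_7)^{[2]})=4$ by \cite{DRS}. Here $g_{C_7}(1)=g_{C_7}(2)=1$, so Theorem~\ref{thm:second} is sharp. In terms of Lemma~\ref{lem:model}, the factors $T_Y$ of the edges cancel part of the homology of $T_\emptyset$. The conjecture of \cite{EHHS2} for arbitrary graphs requires control of such cancellations, and it remains open beyond its first step.

\begin{question}
Does $g_G(k)=0$ imply $g_G(k+1)=0$ for every graph $G$ and every $k<\nu(G)$?
\end{question}

Among the classes singled out in \cite{CDRS}, the following two are natural candidates for an extension of our formula.

\begin{question}
Does the formula of Theorem~\ref{thm:main} hold for sequentially Cohen--Macaulay bipartite graphs, or for $C_5$-free vertex decomposable graphs?
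\end{question}

\end{document}
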